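\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft

\title{Proof of an undimerized, insulating, antiferromagnetic ground
state in a model of halogen-bridged chain crystals with quantum halogens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The half-filled one-band Peierls-Hubbard model of MX compounds, with
quantum halogen motion, Coulomb repulsion and antiferromagnetic
superexchange, is shown to have a charge gap that is uniform in the
sample size. For a chain with a $1/r$ repulsion, the gap is open
whenever the statically screened interaction is positive. This holds for
every hopping amplitude, halogen mass and nonzero superexchange, so the
repulsion may be much weaker than the bandwidth. The gap persists in a
three-dimensional crystal of sufficiently weakly coupled chains. In the
same region the halogens are undimerized and the spin correlations are
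antiferromagnetic. The proof compares the electronic charge with an
integer-valued Gaussian field and uses no mean-field approximation.
\end{abstract}

\narrowtext
Linear chains of alternating metal (M) and halogen (X) atoms show two
competing ground states. In Pt compounds the halogens move off center
and a charge-density wave (CDW) forms. In Ni compounds they stay
centered, and the chain is an antiferromagnetic insulator. Anisimov,
Albers, Wills, Alouani, and Wilkins obtained both states from the LDA+U
method \cite{anisimov}. That calculation freezes the nuclei, and its Ni
gap is opened by a static staggered moment. It leaves open whether the
gap survives spin fluctuations and the zero-point motion of the halogens.
These can be included in a one-band Peierls-Hubbard model \cite{nasu}.

Exact results for such models settle only part of the question. Lieb's
spin-reflection positivity \cite{lieb} and the Kubo-Kishi bound
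\cite{kubo} were extended to quantum phonons by Miyao \cite{miyao}. For a
positive effective interaction he obtained antiferromagnetic correlations
and excluded a CDW. These results do not distinguish a metal from an
insulator. The distinction matters, since numerical work on the related
Holstein-Hubbard chain finds a metal between the Mott and Peierls phases
\cite{clay,fehske}. The Lieb-Wu gap \cite{liebwu} relies on
integrability, which halogen motion and intersite repulsion destroy.
Grover recently proved a gap on arbitrary graphs, but only when $U$
exceeds a multiple of the hopping norm \cite{grover}. At arbitrary
coupling, superconductivity has been excluded in the Hubbard and
$t$-$J$-$U$ models without establishing a gap \cite{fauseweh,tju}. The
strong effect of an unscreened $1/r$ tail on a chain is known from
bosonization and numerical work \cite{schulz,fano}.

In this Letter we prove a charge gap for the full electron-phonon
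problem, with no restriction on the hopping along the chains when the
Coulomb tail is present. We also include weak coupling between the
chains. The gap is the new result. The absence of dimerization and the
sign of the spin correlations are of the type found in
Refs.~\cite{kubo,miyao}; we rederive them because our model also contains
exchange.

{\it Model and main result.}
Take finitely many open chains $c$, each with metal sites $i=(c,x)$,
$x=1,\dots,L$. The chains form a bipartite array in which each has at
most four neighbors. Bonds $b=\langle ij\rangle$ along a chain have
hopping $t\ge0$ and superexchange $J>0$. Bonds between $(c,x)$ and
$(c',x)$ on neighboring chains, if present, have $t_\perp\ge0$ and
$J_\perp>0$. Halogen $l=(c,x)$, $x=0,\dots,L$, lies between sites $x$ and
$x+1$ and has displacement $u_l$ and mass $\mu$. With
$q_i=n_{i\uparrow}+n_{i\downarrow}-1$,
\begin{eqnarray}
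H&=&\sum_{b=\langle ij\rangle}\Big[-t_b\sum_\sigma
(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})
+J_b\,{\bf S}_i\cdot{\bf S}_j\Big]
+{U\over2}\sum_iq_i^2+\sum_{i<j}V_{ij}q_iq_j \nonumber\\
&&+\sum_l\Big[{p_l^2\over2\mu}+{K\over2}u_l^2
+\alpha u_l(\nabla q)_l\Big]. \label{H}
\end{eqnarray}
Here $(\nabla q)_{c,x}=q_{c,x}-q_{c,x+1}$, with $q=0$ beyond the ends.
Let $Q_c$ be the charge of chain $c$, let $Q=\sum_cQ_c$, and let $E(Q)$
be the lowest energy at total charge $Q$. We put
\[
\lambda=4\alpha^2/K,\qquad \Omega_b=t_b^2/J_b+J_b ,
\]
and write $\Omega$ and $\Omega_\perp$ for the two values of $\Omega_b$.
Without interchain bonds, $\Omega_\perp=0$.

The statically screened interaction is the quadratic form
\[
q\cdot Wq=U\sum_iq_i^2+2\sum_{i<j}V_{ij}q_iq_j
-{1\over2}\sum_{b=\langle ij\rangle}J_bq_iq_j
-{\alpha^2\over K}\sum_l(\nabla q)_l^2 .
\]
We assume that, for all real $q$ and with
$\hat q_c(k)=\sum_xq_{c,x}e^{ikx}$,
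\begin{equation}
q\cdot Wq\ge\sum_c\int_{-\pi}^{\pi}{dk\over2\pi}\,w(k)|\hat q_c(k)|^2,
\label{W}
\end{equation}
where
\begin{equation}
w(k)\ge w_0>0\ \ \mbox{for all $k$},\qquad
w(k)\ge C_0\Omega\ \ \mbox{for $|k|\le k_1$}. \label{hyp}
\end{equation}

{\bf Theorem.} There is an absolute constant $C_0$ with the following
property. Given $t\ge0$, $J>0$, $w_0>0$ and $0<k_1\le\pi$, there are
$\Delta>0$ and $\Omega_0>0$ that depend only on these four numbers. If
(\ref{W}) and (\ref{hyp}) hold and $\Omega_\perp\le\Omega_0$, then for
every sample size and every $\mu$:

(i) The system is insulating:
\begin{equation}
E(Q)\ge E(0)+\Delta|Q|\qquad\mbox{for all $Q$}. \label{gap}
\end{equation}

(ii) It is undimerized. In every ground state $\langle u_l\rangle=0$, and
for all real $f$,
\begin{equation}
\Big\langle\Big(\sum_lf_lu_l\Big)^2\Big\rangle
\le\Big({1+\lambda/w_0\over4K\mu}\Big)^{1/2}\sum_lf_l^2 . \label{dim}
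\end{equation}

(iii) Its correlations are antiferromagnetic. With $(-1)^i$ the
sublattice sign,
$(-1)^{i+j}\langle{\bf S}_i\cdot{\bf S}_j\rangle\ge0$ in the Gibbs state
at every temperature, and in its zero-temperature limit.

By (i), the density stays at one electron per metal for all chemical
potentials in $(-\Delta,\Delta)$. By (ii) with $f_{c,x}=(-1)^x$, the
mean-square dimerization per halogen vanishes in the thermodynamic limit.

{\it Chains with Coulomb repulsion.}
Let $V_{ij}=V/|{\bf r}_i-{\bf r}_j|$ with $V>0$ and unit spacing along
the chain. For a single chain (\ref{W}) is an equality, with
\begin{equation}
w(k)=U-2V\ln|2\sin(k/2)|-{J\over2}\cos k-\lambda\sin^2(k/2). \label{wk}
\end{equation}
This diverges at $k=0$, so the second condition in (\ref{hyp}) holds
automatically. The theorem therefore applies for {\it every} $t$ as soon
as $\min w>0$. For $J\le V+\lambda$ the minimum is at $k=\pi$, and the
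criterion becomes
\begin{equation}
U+J/2>\lambda+2V\ln2 . \label{crit}
\end{equation}

The same criterion suffices for a crystal of parallel chains whose
separation $D$ is large enough and whose $\Omega_\perp$ is small enough.
To see this, subtract from the Coulomb form the nonnegative energy of the
same charges spread over spherical shells of diameter $D$. Two such
shells interact by $V/r$ for $r\ge D$ and by $V(2/D-r/D^2)$ for $r\le D$.
The remainder does not couple different chains. Within a chain it has
on-site value $U-2V/D$ and tail $(V/r)(1-r/D)_+^2$. The factor
$(1-|r|/D)_+^2$ is the Fourier transform of a probability density $F_D$,
which concentrates at $k=0$ as $D\to\infty$. Hence (\ref{W}) holds with
$w$ replaced by $w*F_D-O(1/D)-J_\perp$. For large $D$ and small
$J_\perp$, this satisfies (\ref{hyp}) with $w_0$ and $k_1$ independent of
$D$.

The criterion (\ref{crit}) becomes exact as $t,J\to0$. For
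$U\ge2V\ln2$, a long chain with its halogens frozen at the centers has
energy at least $-2t-3J/4$ per site. The state $q_x=(-1)^x$ with relaxed
halogens has energy $(U-2V\ln2-\lambda)/2$ per site. The centered lattice
is therefore not the minimum when $\lambda>U-2V\ln2+4t+3J/2$, the regime
that corresponds to the Pt compounds.

{\it Charge histories.}
We say that a function on a lattice is of {\it positive type} if it is a
nonnegative combination, or integral, of characters. Autocorrelations
and centered Gaussians are of positive type, and so are products of such
functions. If such a function has finite support, its sum is
nonnegative, and its sums over the fibers of a homomorphism again form a
function of positive type.

Put $\rho_b=11\Omega_b$ and
\[
{\cal K}_b=1+{t_b\over\rho_b}\sum_\sigma
(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})
-{J_b\over2\rho_b}(S_i^+S_j^-+S_i^-S_j^+).
\]
Then $H=H_0-\sum_b\rho_b({\cal K}_b-1)$, where $H_0$ is diagonal in the
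occupation numbers. Also
$\rho_b\|{\cal K}_b\|\le\rho_b+2t_b+J_b/2\le13\Omega_b$. As in
Ref.~\cite{an}, the Dyson series writes ${\rm Tr}\,e^{-\beta H}$ as an
average over a Poisson process $X$ of {\it kicks}. A kick on bond $b$
inserts ${\cal K}_b$, and such kicks occur at rate $\rho_b$.

Now apply Lieb's transformation
$c_{i\downarrow}\to(-1)^ic^\dagger_{i\downarrow}$ \cite{lieb}. The
electronic space becomes a product of two spinless Fock spaces, and
$q_i=n_i\otimes1-1\otimes n_i$. With the real matrices
$B_{ij}=c_i^\dagger c_j$,
\begin{equation}
S_i^+S_j^-=(-1)^{i+j}B_{ij}\otimes B_{ij}\qquad(i\ne j). \label{SS}
\end{equation}
Let $r_b^2=J_b/2\rho_b$. A matrix element of ${\cal K}_b$ is then the
product of two matrix elements of $1+r_b(B_{ij}+B_{ji})$, one for each
species, times $e^{-d^2/2}\chi_b(d)$. Here $d$ is the charge carried
across the bond, and
\[
\chi_b(0)=1,\qquad
\chi_b(\pm1)={t_b\,e^{1/2}\over\rho_br_b},\qquad \chi_b(\pm2)=0 .
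\]
Since $\rho_bJ_b\ge4e\,t_b^2$, we have $0\le\chi_b(\pm1)\le2^{-1/2}$. We
may thus take $\chi_b(d)$ to be a convex combination of $\cos(\pi d/4)$
and $\cos(3\pi d/4)$, which is of positive type. This is the step that
needs $J_b>0$: it frees a Gaussian factor $e^{-d^2/2}$ at each kick.

The longitudinal exchange in $H_0$ is, in the original variables,
\[
J_bS_i^zS_j^z={J_b\over2}\sum_\sigma
(n_{i\sigma}-{\textstyle{1\over2}})(n_{j\sigma}-{\textstyle{1\over2}})
-{J_b\over4}q_iq_j .
\]
Its first term acts on the two species separately and identically.

Given $X$, a {\it history} $\eta$ consists of integer initial charges and
an integer transfer $d_a$ at each kick $a$, such that the charges return
to their initial values at time $\beta$. The histories form a lattice.
Each species has its own history, with a real amplitude $\psi$ that
includes all fermion signs. The function $\psi$ is the same for both
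species, and the charge history is the difference of their histories.
Hence
\[
\Phi_X(\eta)=\prod_a\chi_{b(a)}(d_a)
\sum_{\eta_1-\eta_2=\eta}\psi(\eta_1)\psi(\eta_2)
\]
is even, finitely supported and of positive type.

For a given history the halogens are oscillators driven by the force
$F=\alpha\nabla q(\tau)$. Their trace is $Z_{\rm ph}\,e^{(F,GF)/2}$,
where $G=(K-\mu\partial_\tau^2)^{-1}\le1/K$. Collecting the Gaussian
factors gives
\begin{equation}
{\rm Tr}\,e^{-\beta H}=Z_{\rm ph}\,{\rm E}_{\rm Poisson}Z_X,\qquad
Z_X=\sum_\eta\Phi_X(\eta)\,e^{-\Lambda_X(\eta)/2}\ge0, \label{rep}
\end{equation}
where the quadratic form $\Lambda_X$ obeys
\begin{equation}
\Lambda_X(\eta)\ge\int_0^\beta q\cdot Wq\,d\tau+\sum_ad_a^2 .
\label{Lam}
\end{equation}
The halogen mass has dropped out of this bound.

Let ${\sf P}$ be the law of $X$ reweighted by $Z_X$, and let ${\sf E}$ be
its expectation. Let $N_{\cal A}$ count the kicks in a set ${\cal A}$
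made of finitely many time intervals, of total length $|{\cal A}_b|$ on
bond $b$. For $\theta\ge0$,
\begin{equation}
{\sf E}\,e^{\theta N_{\cal A}}\le
\exp\Big[13(e^\theta-1)\sum_b\Omega_b|{\cal A}_b|\Big]. \label{count}
\end{equation}
Indeed, the weight $e^{\theta N_{\cal A}}$ amounts to adding
$-(e^\theta-1)\rho_b{\cal K}_b$ to $H$ during those intervals. Then
(\ref{count}) follows from H\"older's inequality for traces and
${\rm Tr}\,e^{-\beta(H+A)}\le e^{\beta\|A\|}\,{\rm Tr}\,e^{-\beta H}$.

{\it Antiferromagnetism and absence of dimerization.}
Insert (\ref{SS}) at time zero. The operator $B_{ij}$ changes $\psi$ in
the same way for both species and transfers no net charge. The new
$\Phi_X$ is again of positive type, so
$(-1)^{i+j}\langle S_i^+S_j^-\rangle\ge0$. Spin-rotation invariance gives
(iii).

Next add $-f\cdot u$ to $H$. This multiplies each term of (\ref{rep}) by
$\exp[\beta|f|^2/2K-K^{-1}\int g\cdot q\,d\tau]$, where
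$g=\alpha\nabla^Tf$ and $|g|^2\le4\alpha^2|f|^2$. By (\ref{Lam}), the
weight in (\ref{rep}) is $\exp(-{w_0\over2}\int|q|^2)$ times a function
of positive type. Completing the square shifts the center of this
Gaussian. A shift only inserts a phase into its Fourier representation,
so it cannot increase the sum. Letting $\beta\to\infty$, we find that the
ground-state energy drops by at most
\[
{|f|^2\over2K}+{|g|^2\over2w_0K^2}\le{|f|^2\over2K}\,(1+\lambda/w_0).
\]
The first-order shift therefore vanishes, and in any ground state
\[
\sum_{E_n>E_0}{|\langle n|f\cdot u|0\rangle|^2\over E_n-E_0}
\le{|f|^2\over2K}\,(1+\lambda/w_0).
\]
The sum rule
$\sum_n(E_n-E_0)|\langle n|f\cdot u|0\rangle|^2=|f|^2/2\mu$ and the
Cauchy-Schwarz inequality give (\ref{dim}). The rest of this Letter
proves (i).

{\it Comparison with an integer Gaussian field.}
The following inequality is a form of Ginibre's duplication argument
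\cite{ginibre}, known for lattice Gaussians from Refs.~\cite{fp,rsd}.

{\bf Lemma 1.} Let $\Gamma$ be a positive definite quadratic form on a
lattice, and let $\langle\cdot\rangle_\Gamma$ be the average with weight
$e^{-\Gamma(y)/2}$. If $\Psi$ is even, finitely supported and of positive
type, then for every real $f$,
\[
\sum_y\Psi(y)e^{-\Gamma(y)/2}\cosh(f\cdot y)\le
\langle\cosh(f\cdot y)\rangle_\Gamma\sum_y\Psi(y)e^{-\Gamma(y)/2}.
\]

{\it Proof.} It suffices to take $\Psi(y)=\cos(\omega\cdot y)$, that is,
to show that its covariance with $\cosh(f\cdot y)$ is nonpositive. Take
two copies $y,y'$ and put $y_\pm=(y\pm y')/2$. With
$\varphi(z)=\sin(\omega\cdot z)\sinh(f\cdot z)$,
\[
[\cos\omega\cdot y-\cos\omega\cdot y']\,
[\cosh f\cdot y-\cosh f\cdot y']=-4\varphi(y_+)\varphi(y_-).
\]
The joint weight is $e^{-\Gamma(y_+)-\Gamma(y_-)}$. The points $y_+$ and
$y_-$ range independently over a common coset of the lattice in the
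half-lattice. The covariance is thus a negative multiple of a sum of
squares. $\Box$

We shall construct a homomorphism $\eta\mapsto y(\eta)$ that retains $Q$,
and a form $\Gamma_X$ with $\Gamma_X(y(\eta))\le\Lambda_X(\eta)$ on the
real span of the histories. The sum of
$\Phi_Xe^{-(\Lambda_X-\Gamma_X)/2}$ over each fiber is then of positive
type. Lemma 1 and (\ref{rep}) give, for any integer $P$,
\begin{equation}
\langle\cosh PQ\rangle_\beta\le
{\sf E}\,\langle\cosh PQ\rangle_{\Gamma_X}. \label{comp}
\end{equation}
The right side contains neither fermions nor phonons.

{\it Reduction to trees.}
We first fix the constants. Define $\delta$ by
$250\,\delta^{1/24}=400^{-2}$. Choose an absolute constant
$\kappa\le1/10$ so small that, with $\gamma=2\pi^2\kappa$,
\begin{equation}
e^\gamma\le{4\over3},\qquad 2e^{-1/(8\kappa)}\le\delta,\qquad
(4\sqrt{2v}+2)e^{-v}\le\delta\ \ \mbox{for all } v\ge{1\over9\gamma}.
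\label{kappa}
\end{equation}
Set
\[
\epsilon=\kappa/36,\qquad \nu=40\Omega,\qquad w_1=\nu/\epsilon^2,\qquad
C_0=80/\epsilon^2 .
\]
Choose an integer $\ell$ with $\ell^2\sin^2(k_1/2)\ge2w_1/w_0$ and
$\epsilon\ell^2\ge40$, and put $T_0=\epsilon\ell/\nu$. Then
$\Omega\ell T_0\ge1$. A large integer $n$ will be chosen below, and
$\Omega_0$ after it. Put ${\cal L}=2^{n+1}\ell$ and $T=2^nT_0$, and take
$\beta=PT$ with $P\ge3$.

By (\ref{hyp}) and the choice of $\ell$,
\[
w(k)\ge{w_0\over2}+w_1{\sin^2(\ell k/2)\over\ell^2\sin^2(k/2)} .
\]
On each chain let $\bar h_x=\sum_{x'\le x}q_{x'}$ for all integers $x$.
Let $g_i$ be its average over the $i$th block of $\ell$ consecutive
positions. The last term above contributes
$w_1\ell^{-2}\sum_x(\bar h_{x+\ell}-\bar h_x)^2$ to (\ref{W}). By
convexity, (\ref{Lam}) then gives
$\Lambda_X\ge{\cal X}+{\cal Y}+{\cal T}+{\cal T}_\perp$, where
\[
{\cal X}={w_1\over\ell}\sum_{c,i}\int(g_{i+1}-g_i)^2d\tau,\qquad
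{\cal Y}={w_0\over2}\int|q|^2d\tau .
\]
The terms ${\cal T}$ and ${\cal T}_\perp$ are the sums of $d_a^2$ over
the kicks along and between the chains, respectively.

Divide each chain into cells $(m-1){\cal L}<x\le m{\cal L}$,
$m=0,\dots,m_*$, where $(m_*-1){\cal L}\ge L$. The first and last cells
contain no sites. Divide time into slabs $sT\le\tau<(s+1)T$, with $s$
taken modulo $P$. A {\it box} $B=(c,m,s)$ is a cell during a slab.

Let $h_x(\tau)$ be $\bar h_x(\tau)$ minus the charge that the sites
$x'\le x$ have received from other chains since the slab began. Within a
slab, $h_x$ changes only at kicks on the bond $(x,x+1)$, which we place
at position $x$. It equals $0$ in the first cell and $Q_c(sT)$ in the
last. Let $A_{m,s}$ be the charge received from other chains during slab
$s$ by the cells to the left of cell $m$.

Number the blocks of a cell $0,\dots,2^{n+1}-1$. For $j=0,\dots,n$, strip
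$j$ consists of the blocks $2^j\le i<2^{j+1}$. In each box, cut strip $j$
into rectangles of duration $2^jT_0$ and area $4^j\ell T_0$. The parent
of a rectangle is the rectangle in the next strip whose time interval
contains its own. The rectangles are disjoint and form a binary tree.
Its $2^n$ leaves lie in strip $0$, and its root is strip $n$. Let $H_R$
be the average of $h$ over the rectangle $R$.

Call $R$ {\it crowded} if it contains more than $\nu$ in-chain kicks per
unit area. A box is {\it good} if no interchain kick touches it and its
crowded rectangles have total area less than $2^{n-1}\ell T_0$. Otherwise
it is {\it bad}. In a good box, at least $2^{n-1}$ leaves are uncrowded
and have no crowded ancestor, because a rectangle in strip $j$ has only
$2^j\le4^j$ leaves below it. In each good box with $0<m<m_*$ we keep
these leaves and their ancestors. In all other boxes we keep only the
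root.

Bad boxes are rare. For $n$ large and then $\Omega_0$ small, every set
${\cal F}$ of boxes satisfies
\begin{equation}
{\sf P}(\mbox{all boxes of ${\cal F}$ are bad})\le\delta^{|{\cal F}|}.
\label{bad}
\end{equation}
To prove this, use (\ref{count}) with $\theta=1$. Rectangles of total
area ${\sf a}$ are all crowded with probability at most
$e^{-17\Omega{\sf a}}$. A box has at most $4^{2^n}$ subsets of
rectangles. Failure through crowding therefore costs a factor
$(4e^{-8})^{2^n}$ per box. If instead every box of a set ${\cal F}'$ is
touched by an interchain kick, there are at least $|{\cal F}'|/2$ such
kicks. By (\ref{count}) this costs a factor
$\exp(-\theta/2+52e^\theta\Omega_\perp{\cal L}T)$ per box. Both factors
can be made arbitrarily small. At least half of ${\cal F}$ must fail in
the same way, so (\ref{bad}) follows by summing over the possible halves.

The vector $y(\eta)$ consists of the charges $Q_c(0)$, the interchain
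transfers $d_a$, and one integer $y_R$ for each kept leaf. We take $y_R$
to be $h$ at a fixed point of $R$. The lattice of vectors $y$ is
constrained only by the condition that each chain receives zero net
charge in the time $\beta$.

Introduce a real variable $\xi_R$ for each kept rectangle, and write
$\xi_B$ for the one at the root of box $B$. Fix $\xi_B=0$ for $m=0$ and
$\xi_B=Q_c(sT)$ for $m=m_*$. Neighboring roots on a chain are joined by
spatial and temporal edges $e$, with
\[
\nabla_e\xi=\xi_{m+1,s}-\xi_{m,s}\qquad\mbox{and}\qquad
\nabla_e\xi=\xi_{m,s+1}-\xi_{m,s}-A_{m,s},
\]
respectively. The temporal differences vanish identically for $m=0$ and
$m=m_*$. Keep every spatial edge, with $\kappa_e=\kappa+8N_e$, where
$N_e$ counts the interchain kicks touching its two boxes. Keep a temporal
edge, with $\kappa_e=\kappa$, only if both its boxes are good. Define
\begin{eqnarray}
{\cal E}(\xi,y)&=&\sum_{\rm leaves}{(y_R-\xi_R)^2\over\kappa_0}
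+\sum_{\rm tree\ edges}{(\xi_R-\xi_{R'})^2\over\kappa}
+\sum_{{\rm kept}\ e}{(\nabla_e\xi)^2\over\kappa_e}
+{{\cal T}_\perp\over2}, \label{calE}\\
\kappa_0&=&4\nu\ell T_0+8\ell/(w_0T_0), \nonumber
\end{eqnarray}
where $R'$ is the parent of $R$. Finally, let
$\Gamma_X(y)=\min_\xi{\cal E}(\xi,y)$. This form is positive definite,
since every variable is tied to the column $m=0$ or appears in
${\cal T}_\perp$.

{\bf Lemma 2.} $\Gamma_X(y(\eta))\le\Lambda_X(\eta)$.

{\it Proof.} Take $\xi_R=H_R$. Each estimate below is an application of
the Cauchy-Schwarz inequality. We use
$\ell/(w_1T_0)=\nu T_0/\ell=\epsilon$. In a good box, $h$ and $\bar h$
have the same spatial differences.

For a tree edge from strip $j$ to strip $j+1$, split $H_R-H_{R'}$ into
two parts. The first is the difference between the two strip averages,
averaged over the time interval $I$ of $R$. It involves at most
$3\cdot2^j$ increments of $g$, so its square is at most
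$(3/T_0)\int_I\sum(g_{i+1}-g_i)^2d\tau$. Each increment is used at most
twice, and these squares sum to at most $6\epsilon{\cal X}$. The second
part is bounded by the oscillation in time of the strip average in $R'$.
Since $R'$ is uncrowded, its square is at most
\[
{\nu\,4^{j+1}\ell T_0\over(2^{j+1}\ell)^2}\sum_{a\in R'}d_a^2
=\epsilon\sum_{a\in R'}d_a^2 .
\]
Each parent has at most two children. Therefore
$\sum(H_R-H_{R'})^2\le12\epsilon{\cal X}+4\epsilon{\cal T}$.

For a temporal edge, subtracting $A_{m,s}$ removes the jump of $h$ at the
slab boundary. The oscillation bound over the two uncrowded roots gives
$(\nabla_eH)^2\le2\epsilon\sum d_a^2$, summed over their kicks. These
edges contribute at most $4\epsilon{\cal T}$ in total.

For a spatial edge, write $\nabla_eH=a_e+b_e$, where $a_e$ comes from
$\bar h$ and $b_e$ from the interchain transfers. The estimate for strips
gives $\sum a_e^2\le6\epsilon{\cal X}$. Also $b_e^2\le N_e\sum d_a^2$,
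summed over the $N_e$ kicks. Hence
\[
{(a_e+b_e)^2\over\kappa+8N_e}\le{a_e^2\over\kappa}
+{1\over8}\sum d_a^2 .
\]
Each interchain kick belongs to at most four spatial edges. Since
$\kappa=36\epsilon$, the second and third sums in (\ref{calE}) together
are at most $({\cal X}+{\cal T}+{\cal T}_\perp)/2$.

For a leaf, $y_R-H_R$ is bounded by the oscillation of $h$ in time at one
position, plus its mean variation across the block. Thus
\[
(y_R-H_R)^2\le2\nu\ell T_0\sum_{a\in R}d_a^2
+{2\ell\over T_0}\int_I\sum_{x\in{\rm block}}q_x^2\,d\tau .
\]
The first sum in (\ref{calE}) is then at most $({\cal T}+{\cal Y})/2$.
Adding the bounds gives
${\cal E}\le{\cal X}+{\cal Y}+{\cal T}+{\cal T}_\perp$. $\Box$

{\it Pinning of the charge.}
Integration of $e^{-{\cal E}/2}$ over $\xi$ gives a constant times
$e^{-\Gamma_X/2}$. We may therefore compute
$\langle\cdot\rangle_{\Gamma_X}$ with the joint weight
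$e^{-{\cal E}/2}$. Summing out the tree of a good box leaves a periodic
factor
\[
\phi_B(\xi_B)=\sum_kp_B(k)e^{2\pi ik\xi_B},
\]
which we normalize by $\phi_B(0)=1$. We call $\xi_B$ {\it far} if its
distance from the integers is at least $1/4$.

The next lemma shows that the very weak periodic potential at the leaves
becomes strong at the root. Its mechanism is the growth of phase slips at
a link \cite{schmid,kane}, in the form of a hierarchical Coulomb gas
\cite{bgn}.

{\bf Lemma 3.} For $n$ large enough, depending only on $\kappa_0$, every
such factor has $p_B(k)\ge0$, and $0\le\phi_B(\xi)\le\delta\,p_B(0)$
whenever $\xi$ is far.

{\it Proof.} By Poisson summation, a leaf has Fourier coefficients
proportional to $e^{-2\pi^2\kappa_0k^2}$. Call their variance $v_0>0$.
Passing along a tree edge multiplies the $k$th coefficient by
$e^{-\gamma k^2}$. At a parent, the functions of its children multiply.

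Consider symmetric Laurent polynomials in $z=e^{2\pi i\xi}$ with
nonnegative coefficients and only negative zeros. By Jacobi's triple
product, the leaf function is a limit of these, with convergent moments.
The class is closed under products. It is also closed under the edge
operation, by Laguerre's theorem \cite{polya}: if $\sum a_kz^k$ has only
real zeros, so does $\sum a_ke^{-\gamma k^2}z^k$ for $\gamma>0$.

A normalized member of the class is a product of factors
$(1+rz)(1+r/z)/(1+r)^2$ with $0<r\le1$. It is thus the generating
function of a sum $k$ of independent symmetric variables with values
$0,\pm1$. If $v$ is the variance of this sum, then
\begin{equation}
0\le\phi(\xi)\le e^{-2v\sin^2\pi\xi},\qquad
\langle k^4\rangle\le3v^2+v . \label{LY}
\end{equation}
Under the edge operation,
$dv/d\gamma=-(\langle k^4\rangle-v^2)\ge-(2v^2+v)$. The variance $v'$
after one edge therefore obeys
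\[
1/v'\le e^\gamma/v+2(e^\gamma-1).
\]
At a parent, the variances of the children add.

Let $\vartheta_R$ be the fraction of the kept leaves that lie below $R$,
and let $a_j=\sum\vartheta_R^2/v_R$, summed over strip $j$. In that strip
$\sum\vartheta_R^2\le\max\vartheta_R\le2^{j+1-n}$. The Cauchy-Schwarz
inequality at each parent gives
\[
a_{j+1}\le e^\gamma a_j+2(e^\gamma-1)2^{j+1-n},\qquad
a_0\le2^{1-n}/v_0 .
\]
With $e^\gamma\le4/3$, the variance $v$ at the root satisfies
\[
1/v=a_n\le2(2/3)^n/v_0+8\gamma\le9\gamma
\]
for large $n$.

Since $\phi_B\ge0$, we have $p_B(k)\le p_B(0)$ for all $k$. Chebyshev's
inequality then gives $p_B(0)\ge1/(4\sqrt{2v}+2)$. For far $\xi$,
(\ref{LY}) gives $\phi_B(\xi)\le e^{-v}$. The claim follows from
(\ref{kappa}). $\Box$

Now expand the $\phi_B$ in Fourier series, and apply Poisson summation to
the remaining integer variables. The measure of the roots becomes a
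centered Gaussian times a nonnegative combination of characters. Every
character has a positive Gaussian average. This has two consequences at
fixed $X$.

First, for any set ${\cal F}$ of good boxes,
\begin{equation}
{\rm Prob}(\mbox{$\xi_B$ is far for all $B\in{\cal F}$})
\le\delta^{|{\cal F}|}. \label{far}
\end{equation}
Indeed, replacing each $\phi_B$, $B\in{\cal F}$, by its constant term
$p_B(0)$ lowers the partition function, and Lemma 3 bounds the numerator.

Second, for real $f_e$ on the kept edges,
\begin{equation}
\Big\langle\exp\sum_ef_e\nabla_e\xi\Big\rangle
\le\exp\Big({1\over2}\sum_e\kappa_ef_e^2\Big). \label{GD}
\end{equation}
This holds in the Gaussian measure by (\ref{calE}). Inserting a character
multiplies that Gaussian average by the average of the character and by a
phase, so the bound is preserved.

Call an edge between two good boxes {\it steep} if
$|\nabla_e\xi|\ge1/2$. Such edges have $\kappa_e=\kappa$. By (\ref{GD})
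and (\ref{kappa}), any $k$ given edges are all steep with probability at
most $(2e^{-1/(8\kappa)})^k\le\delta^k$.

{\it The charge gap.}
We finish with a Peierls argument. Round each $\xi_B$ to the nearest
integer, and let $j_e$ be $\nabla_e$ of the rounded field. Regard $j_e$
as a current on the link dual to $e$. Links dual to spatial edges carry
charge forward in time; we call them {\it charge links}. Links dual to
temporal edges carry charge along a chain. Add a link between the boxes
$(c,m,s)$ and $(c',m,s)$ of neighboring chains, carrying the net transfer
between them.

The circulation of $j$ around a plaquette of roots is, up to sign,
$A_{m+1,s}-A_{m,s}$. This is the charge received from other chains by the
box $(c,m,s)$. The total current is therefore conserved, on a graph of
degree at most eight. In each slab, the charge links carry the total
charge $Q$.

Each connected component of the links with $j_e\ne0$ carries the same
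charge through every slab. A component with fewer than $P$ links misses
some slab, so it carries none. Hence $P|Q|$ is at most the sum of $|j_e|$
over the charge links in components with at least $P$ links. It follows
that
\begin{equation}
\cosh PQ\le\sum_S\prod_{e\in S}Y_e . \label{Pei}
\end{equation}
Here $S$ runs over the sets of links, including the empty set, all of
whose components have at least $P$ links. We put $Y_e=0$ if $j_e=0$.
Otherwise $Y_e=e^{|j_e|}$ on charge links and $Y_e=1$ on the others.

Every link with $j_e\ne0$ has a witness: an adjacent bad box, an adjacent
good box that is far, or its own edge being steep. There are at most five
possible witnesses per link, and a box can serve at most eight links. In
any assignment of witnesses to $S$, one of the three kinds thus occurs at
least $|S|/24$ distinct times. By (\ref{bad}), (\ref{far}) and the bound
on steep edges, the probability that all links of $S$ carry current,
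averaged over $X$, is at most $(5\delta^{1/24})^{|S|}$.

Next, $|j_e|\le|\nabla_e\xi|+1$. With the products restricted to the
charge links of $S$, (\ref{GD}) and (\ref{count}) give
\[
{\sf E}\Big\langle\prod_ee^{2|j_e|}\Big\rangle
\le(2e^{2+2\kappa})^{|S|}\,{\sf E}\prod_ee^{16N_e}\le50^{|S|}.
\]
For the last step, $\sum_eN_e$ is at most four times the number of
interchain kicks that touch a set of at most $2|S|$ boxes. We decrease
$\Omega_0$, if necessary, until (\ref{count}) with $\theta=64$ bounds the
last expectation by $e^{|S|}$. The Cauchy-Schwarz inequality now yields
\[
{\sf E}\Big\langle\prod_{e\in S}Y_e\Big\rangle
\le(250\,\delta^{1/24})^{|S|/2}=400^{-|S|}.
\]

A link has at most 14 neighbors, so it lies in at most $200^k$ connected
sets of $k$ links. The total number of links is at most $C'P$, where $C'$
depends on the sample size but not on $P$. From (\ref{comp}) and
(\ref{Pei}),
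\[
\langle\cosh(\beta Q/T)\rangle_\beta
\le\exp\Big(C'P\sum_{k\ge P}2^{-k}\Big)\longrightarrow1
\qquad(\beta=PT\to\infty).
\]
For a fixed sample, $e^{\beta E_{\min}}{\rm Tr}\,e^{-\beta H}$ stays
bounded in this limit, where $E_{\min}=\min_QE(Q)$. Therefore
$e^{\beta[|Q|/T-E(Q)+E_{\min}]}$ stays bounded for every $Q$. This forces
$E_{\min}=E(0)$ and proves (\ref{gap}) with $\Delta=1/T$. The constants
$\ell$, $n$, $T$ and $\Omega_0$ depend only on $t$, $J$, $w_0$ and $k_1$,
so the proof is complete.

We have shown that the undimerized, insulating state with
antiferromagnetic correlations, predicted for Ni chains in
Ref.~\cite{anisimov}, is an exact property of the model (\ref{H}). The
gap does not rely on a static moment, a frozen lattice or a repulsion
larger than the bandwidth. With a Coulomb tail, no metallic phase occurs
anywhere in the region where the static screened interaction of the chain
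is positive.

The result has the following limits. The constants are far from optimal,
so $\Delta$ is not an estimate of the measured gaps. The proof needs
$J>0$, and either a Coulomb tail or a large value of $w(k)$ at small $k$.
Between the chains it needs both $J_\perp$ and $t_\perp^2/J_\perp$ to be
small. The model has one orbital per metal and fixed metal positions.
Part (ii) thus concerns the halogen dimerization of Ref.~\cite{anisimov}
and does not exclude a spin-Peierls alternation of the M-M bonds. Part
(iii) fixes the sign of the spin correlations and does not assert N\'eel
order.

\end{document}
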